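# The Extent of the String Phase in $AdS_3$ and Linear Dilaton Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** String theory in $AdS_3$ and linear dilaton backgrounds has a black hole phase for $k>1$ and a string phase for $k<1$. We determine how far the string phase extends, assuming the absence of tachyons but no spacetime supersymmetry. A type II throat with $d\ge2$ dimensional Poincaré invariance has $k\ge 4/(8-d)$, with exactly two exceptions, $(d,k)=(2,\frac{30}{49})$ and $(3,\frac34)$. Hence the string phase exists only for $d\le3$. The smallest $AdS_3$ has $R_{AdS}^2=\frac{30}{49}l_s^2$, and $c_{\rm eff}\ge\frac{539}{900}c$ in every stable vacuum. For $d=3$ we also find all the supersymmetric levels in the string phase: they are $k=1-4/n^2$ with $n\ge4$.

## 1. Introduction

Whether a highly excited state is better described as a string or as a black hole depends on the curvature at its horizon [1]. In $AdS_3$ of radius $\sqrt k\,l_s$, and in a linear dilaton throat of slope $Q=\sqrt{2/k}$, this curvature is a property of the vacuum. Giveon, Kutasov, Rabinovici and Sever [2] found that such vacua fall into two phases.

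For $k>1$, black holes are normalizable and dominate the entropy. For $k<1$ they are not normalizable, and weakly coupled strings take their place. In an $AdS_3$ vacuum made of $Q_1$ strings, the spacetime CFT then has

$$c=6kQ_1,\qquad c_{\rm eff}=6Q_1\Big(2-\frac1k\Big),\qquad 1-\frac{c_{\rm eff}}{c}=\Big(1-\frac1k\Big)^2. \tag{1.1}$$

In the throat, the entropy $2\pi l_sM\sqrt k$ is replaced by $2\pi l_sM\sqrt{2-1/k}$. The string phase has since been given a dual description as a deformed symmetric product [3,4].

The level $k$ is fixed by the internal CFT, so the phase diagram is incomplete until one knows which levels occur. The backgrounds of [2], taken from [5,6], have $k\ge\frac23$. For general backgrounds, [2] gives only $k>\frac12$, which would allow $c_{\rm eff}/c$ to be arbitrarily small.

Throats with less supersymmetry were constructed in [7,8,9] and related to $AdS_3$ in [9,10]. For supersymmetric vacua, lower bounds on $k$ can be read off from the chiral algebras required in [9]. However, the string phase also contains stable vacua without supersymmetry [11], to which these arguments do not apply. Counting central charges leaves infinitely many further candidates, including four dimensional ones.

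In this paper we consider all tachyon-free type II backgrounds of the form $AdS_3\times\mathcal N$ or

$$\mathbb R^{d-1,1}\times\mathbb R_\phi\times\mathcal N,\qquad d\ge2, \tag{1.2}$$

with $\mathcal N$ compact and unitary. We will show the following.

1. In $AdS_3$, either $k=\frac{30}{49}$ or $k\ge\frac23$. In the string phase, the order parameter in (1.1) is therefore either $\frac{361}{900}$ or at most $\frac14$.
2. A throat has $d\le7$ and $k\ge4/(8-d)$, unless $(d,k)=(2,\frac{30}{49})$ or $(3,\frac34)$. In particular, there is no string phase for $d\ge4$.
3. A supersymmetric throat with $d=3$ and $k<1$ has $k=1-4/n^2$ for an integer $n\ge4$.

The exceptional levels, and all those in the third statement, are realized by the constructions of Eguchi and Sugawara [7]. Our result is that no others are possible. We also settle the range of validity of a bound on string energies that was used in [2] to support (1.1).

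The main tool is a version of the Galois symmetry of rational CFT [12], twisted by the anomaly of the GSO projection. Modular invariants of the $N=1$ minimal models were listed in [13], and chiral fermion parity in these models has been studied in [14]. Our argument does not rely on that list.

The physical interpretation of the two phases is taken from [2]. The three statements above concern the worldsheet theory, and their restrictions on $k$ are independent of it.

## 2. $AdS_3$

The background $AdS_3\times\mathcal N$ imposes the same conditions on $\mathcal N$ as the throat (1.2) with $d=2$. We keep $d$ general for later use, and set $\alpha'=2$.

We take $\mathcal N$ to be a unitary $(1,1)$ SCFT with a discrete spectrum and a unique vacuum. Any internal orbifold is included in its definition. Criticality gives

$$c_{\mathcal N}=\frac{27}2-\frac{3d}2-\frac6k , \tag{2.1}$$

so $d\le8$. The chiral GSO projection uses $(-1)^{F_L}\Omega$. Here $F_L$ counts the left-moving free fermions, and $\Omega$ is a $\mathbb Z_2$ symmetry of $\mathcal N$ which reverses the supercurrent $G$ and preserves $\bar G$. The pair $(\mathcal N,\Omega)$ must satisfy two conditions.

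The first is modular invariance. Let $Z$ be the (NS,NS) partition sum of $\mathcal N$, and $Z_\Omega$ the same trace with $\Omega$ inserted. The ghosts leave $d-1$ free fermions, and inserting $(-1)^{F_L}$ multiplies the trace of each by

$$\rho=\sqrt{\frac{\theta_4}{\theta_3}}=\frac{\theta_4(2\tau)}{\theta_3(\tau)} . \tag{2.2}$$

The group $\Gamma(2)$ preserves every spin structure. Thus

$$Z\ \text{ and }\ \rho^{\,d-1}Z_\Omega\ \text{ are invariant under }\Gamma(2). \tag{2.3}$$

This is ordinary level matching. Indeed, $\Gamma(2)$ is generated up to sign by $T^2$ and $ST^2S^{-1}$. Invariance under the first says that (NS,NS) spins lie in $\frac12\mathbb Z$. Invariance under the second says that the weights in the (R,NS) sector of $\mathcal N$ obey

$$h-\bar h+\frac{d-1}{16}\in\tfrac12\mathbb Z . \tag{2.4}$$

The second condition is stability. An $\Omega$-odd scalar primary of weight $h$ survives the GSO projection. Dressed with an $SL(2,\mathbb R)$ primary with $j=-\frac12+i\kappa$, it is on shell when $h+(\frac14+\kappa^2)/k=\frac12$. A solution with real $\kappa\ne0$ violates the Breitenlohner–Freedman bound, and the same operator gives a tachyon in the throat. Every odd scalar primary must therefore have

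$$h\ \ge\ h_*\equiv\frac12-\frac1{4k}=\frac{c_{\mathcal N}}{24}+\frac{d-1}{16}. \tag{2.5}$$

For $c_{\mathcal N}\ge\frac32$, eq. (2.1) already gives $d\le7$ and $k\ge4/(8-d)$. We need to solve (2.3) and (2.5) for $c_{\mathcal N}<\frac32$. In this range unitarity requires [15]

$$c_{\mathcal N}=\frac32-\frac{12}L,\qquad L=m(m+2),\qquad m=2,3,\dots \tag{2.6}$$

The NS representations are labeled by $1\le r\le m-1$ and $1\le s\le m+1$ with $r-s$ even, modulo $(r,s)\sim(m-r,m+2-s)$. Their weights and characters are [15]

$$h_{r,s}=\frac{x_-^2-1}{2L},\qquad \chi_{r,s}=\sqrt{\frac{\theta_3}{\eta^3}}\,\big(\Theta_{x_-}-\Theta_{x_+}\big), \tag{2.7}$$

where

$$x_\pm=\frac{r(m+2)\pm sm}{2},\qquad \Theta_x=\sum_{y\equiv x\ ({\rm mod}\ L)}q^{y^2/2L}.$$

A given power $q^{x^2/2L}$ appears in the numerator of at most one character. To see this, regard $(r,s)\mapsto x_-$ as a homomorphism to $\mathbb Z_L$ from the group of pairs $(r\bmod 2m,\ s\bmod 2m+4)$ of equal parity. This group has order $2L$, and $(1,1)\mapsto1$. The kernel is therefore generated by $(m,m+2)$, which gives just the identification above.

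Decomposing the Hilbert space into representations, we can write

$$Z=\Big|\frac{\theta_3}{\eta^3}\Big|\sum_{x,y>0}P(x,y)\,q^{\frac{x^2}{2L}}\bar q^{\frac{y^2}{2L}},\qquad 
Z_\Omega=\rho\,\Big|\frac{\theta_3}{\eta^3}\Big|\sum_{x,y>0}P_\Omega(x,y)\,q^{\frac{x^2}{2L}}\bar q^{\frac{y^2}{2L}} . \tag{2.8}$$

We extend $P$ and $P_\Omega$ to functions that are even in each argument and vanish when either argument is zero. The eigenvalue of $\Omega$ changes sign at each half-integer left-moving level. Hence both functions have period $L$ in each argument, except that

$$P_\Omega(x+L,y)=(-1)^LP_\Omega(x,y). \tag{2.9}$$

The vacuum has $x_-=1$, and its null state at level $\frac12$ corresponds to $x_+=m+1$. Since the vacuum is unique,

$$P(1,1)=P_\Omega(1,1)=1,\qquad P_\Omega(m+1,m+1)=-1 . \tag{2.10}$$

When $x$ and $y$ are values of $|x_-|$, the number of odd primaries with the corresponding weights is $O(x,y)$, where $O=\frac12(P-P_\Omega)$. This applies in particular to $1\le x\le m-1$, which corresponds to $r=s=x$. For such $x$, stability requires

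$$O(x,x)=0\qquad\text{whenever}\qquad 8x^2<dL . \tag{2.11}$$

We now impose modular invariance, using a standard property of theta series [16]. For a positive integer $L$, let $\vartheta_x=\sum_{y\equiv x\ ({\rm mod}\ 2L)}q^{y^2/2L}$. If $\gamma=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)\in SL(2,\mathbb Z)$ has $B\equiv C\equiv0 \pmod{16L}$ and $D>0$, then

$$\vartheta_x(\gamma\tau)=\Big(\frac{2L}{D}\Big)\,\omega(\gamma,\tau)\,\vartheta_{Ax}(\tau). \tag{2.12}$$

The first factor is a Jacobi symbol. The second is independent of $x$ and $L$, and satisfies $|\omega|^2=|C\tau+D|$.

Given a positive $\ell$ prime to $2L$, choose $\gamma\equiv{\rm diag}(\ell,\ell^{-1})\pmod{32L}$. The denominator and numerator of (2.2) are theta series with $L=1$ and $L=2$, respectively. Thus $\rho(\gamma\tau)=\epsilon(\ell)\rho(\tau)$, where

$$\epsilon(\ell)=\Big(\frac2\ell\Big)=\begin{cases}+1,&\ell\equiv\pm1\pmod 8,\\-1,&\ell\equiv\pm3\pmod8.\end{cases}$$

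In the sums in (2.8), the phases in (2.12) cancel between left and right-movers. The factor $|C\tau+D|$ cancels against the transformation of $|\theta_3/\eta^3|$. Comparing coefficients in (2.3), we find

$$P(\ell x,\ell y)=P(x,y),\qquad P_\Omega(\ell x,\ell y)=\epsilon(\ell)^d\,P_\Omega(x,y). \tag{2.13}$$

Applied to the vacuum, this relation forces certain scalars into the spectrum and fixes their GSO parity. There are two cases.

*Even $m$.* Take $\ell=m+1$. Then (2.10) and (2.13) give $\epsilon(m+1)^d=-1$, so

$$d\ \text{is odd},\qquad m+1\equiv\pm3\pmod 8. \tag{2.14}$$

*Odd $m$.* First take $\ell=4L+1$, which is $1$ modulo $2L$ and $5$ modulo $8$. Then (2.13) shows that $d$ is even. Next take $\ell=L+2$. Using (2.9), we find $P(2,2)=1$ and $P_\Omega(2,2)=-1$, so $O(2,2)=1$. Stability requires $dL\le32$, whose only solution is

$$m=3,\qquad d=2 . \tag{2.15}$$

For $AdS_3$ we have $d=2$, so even $m$ is excluded. We conclude that

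$$k=\frac{30}{49}\qquad\text{or}\qquad k\ge\frac23 . \tag{2.16}$$

In the first case $\mathcal N$ has exactly two (NS,NS) primaries, the identity and an odd scalar of weight $\frac1{10}$. This is the spectrum of the tricritical Ising model, and the corresponding supersymmetric vacuum was constructed in [7]. Its (R,NS) weights $(\frac7{16},0)$ and $(\frac3{80},\frac1{10})$ obey (2.4). It is stable, since $\frac1{10}>h_*=\frac{11}{120}$. The value $k=\frac23$ is attained by the noncritical superstring [5]. Both numbers in (2.16) are therefore optimal.

We turn to the entropy. The normalizability conditions of [2] involve only the $SL(2,\mathbb R)$ factor, so they hold for all $\mathcal N$. Their count of long strings also carries over. An (NS,NS) long string of winding $w$ has spacetime weight [17]

$$h=\frac{kw}4+\frac1w\Big(\frac{\kappa^2}k+N-h_*\Big). \tag{2.17}$$

Here $N$ is the level in $\mathcal N$ together with one tower of bosonic and fermionic oscillators. These have total central charge $c_{\mathcal N}+\frac32=6(2-\frac1k)$.

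The GSO and level matching conditions can be met by changing a bounded number of oscillators, so they do not affect the Cardy growth. Since $h\simeq N/w$, strings of total winding $Q_1$ contribute $6Q_1(2-\frac1k)$ to $c_{\rm eff}$, with or without supersymmetry. Using (2.16), throughout the string phase

$$\frac{c_{\rm eff}}c\ \ge\ \frac{2k-1}{k^2}\ \ge\ \frac{539}{900}. \tag{2.18}$$

Away from the tricritical point, the last number can be replaced by $\frac34$. The first inequality uses only the existence of the long strings. It is an equality if they dominate the spectrum, as argued in [2,3].

Two further points concern the scope of these results. First, the bound $k\ge\frac{30}{49}$ also holds for the heterotic string. There the left-movers obey (2.1) and the right-movers have $\bar c_{\mathcal N}=c_{\mathcal N}+\frac{25}2$. By (2.6), the only smaller candidate is $c_{\mathcal N}=0$, or $k=\frac47$.

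In that case $\mathcal N$ is a chiral fermionic CFT of central charge $\frac{25}2$. Any chiral fermionic CFT of central charge at most $16$ is a product of free fermions and a theory of central charge $0,8,12,14,15,\frac{31}2$ or $16$ [18]. Hence $\mathcal N$ contains a free fermion, which gives a tachyon because $h_*>0$.

The heterotic bound is attained by the standard embedding, which pairs the left-moving tricritical Ising model with right-moving $(F_4\times E_8)_1$. Its lightest operator with $\bar h=h+\frac12$ has $h=\frac1{10}>h_*$.

Second, (1.1) corresponds to a minimal spacetime weight $\Delta=(1-k)^2/4k$ per unit winding. The relation $h\ge w\Delta$ was tested in [2] on a set of bound states in one family of vacua. In appendix C we use (2.16) to prove it for all single-string states in all stable type II vacua with $k<1$, except for one class of unflowed Ramond states. We also show that these states can violate it.

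## 3. Linear dilaton

For even $d$, the analysis of the previous section is already complete. Eq. (2.14) excludes even $m$, and (2.15) excludes odd $m$ when $d\ge4$. Thus $k\ge1$ for $d=4$, $k\ge2$ for $d=6$, and there is no stable throat with $d=8$.

The four dimensional case is the one that bears on the phase transition. By (2.1), its string phase would consist precisely of the models (2.6). Each of them either admits no consistent GSO projection or has a tachyon.

### 3.1. Odd dimensions

Let $d\ge3$ be odd and $c_{\mathcal N}<\frac32$. Then $m$ is even, and (2.14) says that $K=L/8$ is odd. For any $\ell\equiv\pm3\pmod8$ prime to $K$, eq. (2.13) gives

$$O(\ell,\ell)=1 . \tag{3.1}$$

If also $\ell^2<3K$, then $8\ell^2<dL$. Moreover $\ell\le m-1$, since $\ell$ is odd and less than $m+1$. This contradicts (2.11). In appendix A we show that such an $\ell$ exists unless $K=1,3$ or $15$. These values correspond to $m=2,4,10$.

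For $m=2$, all weights vanish. Then (2.4) requires $d\equiv1\pmod8$, which is impossible.

For $m=10$, appendix B shows that there is an odd scalar with $x=5$. It is a tachyon, since $8\cdot 25<3\cdot120$.

For $m=4$, the NS weights are $0,\frac1{16},\frac16,1$ and the Ramond weights are $\frac1{24},\frac1{16},\frac38,\frac9{16}$. The (R,NS) sector is not empty, since its partition sum is the $S$ transform of $Z_\Omega$. Eq. (2.4) then gives $d-1\equiv0,2,3$ or $7\pmod8$. The only odd solution with $3\le d\le7$ is $d=3$, for which $k=\frac34$.

This last vacuum exists. Take $\mathcal N$ to be the $N=2$ minimal model with $c=1$. In terms of a free boson $H$, its left-moving algebra is generated by

$$J=i\sqrt3\,\partial H,\qquad E^\pm=e^{\pm i\sqrt3H}. \tag{3.2}$$

The (NS,NS) charges are integers with $J_0\equiv\bar J_0\pmod3$, and we set $\Omega=(-1)^{J_0}$. Twisting by $\Omega$ shifts $J_0$ by $\frac32$. This gives spins in $\frac38+\frac12\mathbb Z$, as (2.4) requires. Odd operators have $h\ge J_0^2/6\ge\frac16=h_*$, so the vacuum is stable. It is the $m=2$ continuation of the $G_2$ series of [7].

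This completes the proof of the second statement of the introduction. The table shows the smallest level in each dimension where we know it, and the ratio of the entropy of [2] to the black hole formula at that level.

| $d$ | smallest $k$ | realized by | $S/S_{\rm bh}$ |
|---|---|---|---|
| 2 | $30/49$ | tricritical Ising model [7] | $7\sqrt{11}/30$ |
| 3 | $3/4$ | the model (3.2) | $2\sqrt2/3$ |
| 4 | $1$ | conifold [5,6] | $1$ |
| 6 | $2$ | two fivebranes [5,6] | $1$ |

### 3.2. Supersymmetric throats in three dimensions

Three is thus the largest dimension with a string phase. For $d=3$ we have $c_{\mathcal N}=9-\frac6k$, so this phase corresponds to $c_{\mathcal N}<3$.

We use the standard worldsheet criterion for left-moving spacetime supercharges ([9], section 2.1): the chiral algebra of $\mathcal N$ contains the fields (3.2), and $\Omega=(-1)^{J_0}$. We will show that for $k<1$ the supercurrent splits into two decoupled ones.

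The fields $\chi^\pm$ below are spin $\frac43$ parafermions of the type studied in [19]. The idea of constraining such algebras through their $N=1$ subalgebras is due to [20,21]. Here we derive the required operator products from the criterion alone.

The supercurrent has odd $J_0$ charge, and a field of charge $e$ has weight at least $e^2/6$. After a shift of $H$,

$$G=a\,(E^++E^-)+G^++G^-,\qquad a\ge0, \tag{3.3}$$

where $G^\pm$ have charges $\pm1$. Let $b=\|G^\pm\|^2$.

We first show that there are no charged fields of weight $\frac12$. The fields of weight $\frac12$ and their superpartners generate a super Kac–Moody algebra [22]. Each $U(1)$ or $SU(2)$ factor contributes at least $\frac32$ to $c_{\mathcal N}$, and any other simple factor contributes at least $4$. Hence there is at most one factor, $U(1)$ or $SU(2)$. For $SU(2)$, $G$ would contain the product of the three fermions. This product is neutral, contradicting (3.3). For $U(1)$, there is a single real fermion, which is necessarily neutral.

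It follows that $J_1G=G_{1/2}J=0$. Therefore $\|J_0G\|^2=\|G_{-1/2}J\|^2=2\|J\|^2=6$, which gives $9a^2+b=3$. The normalization of $G$ gives $a^2+b=c_{\mathcal N}/3$. Together,

$$a^2=\frac1{4k},\qquad b=3-9a^2 . \tag{3.4}$$

Since $G^\pm$ are primary under $J$, we can write $G^\pm=e^{\pm iH/\sqrt3}\chi^\pm$, with $\chi^\pm$ decoupled from $H$. Their product has the form

$$\chi^+(z)\chi^-(0)=z^{-8/3}\big(b+zI(0)+\dots\big),$$

for some current $I$ that commutes with $J$. Our next step is to show that $I=0$.

The free field OPE gives $\{E^+_r,G^+_s\}=0$ and $\{E_r^+,G_s^-\}=U_{r+s}$, where $U=e^{2iH/\sqrt3}\chi^-$. The charge two part of $\{G_r,G_s\}$ must vanish, so

$$\{G_r^+,G_s^+\}=-2aU_{r+s}. \tag{3.5}$$

On the other hand, up to an overall phase,

$$G^+(z)U(0)\sim\frac{bE^+}{z^2}+\frac1z\Big(\frac b3\partial E^++IE^+\Big),$$

or in modes,

$$[G_r^+,U_n]=\frac b3(2r-n)E^+_{r+n}+(IE^+)_{r+n}. \tag{3.6}$$

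By (3.5) and $a\neq0$, the mode $U_{2r}$ is proportional to $(G^+_r)^2$ and commutes with $G_r^+$. Hence $(IE^+)_{3r}=0$. Acting on the vacuum with $r=-\frac32$ gives $\partial^2(IE^+)=0$, so $I=0$ by unitarity.

Now let $G'$ be the image of $G$ under the rotation $e^{i\alpha J_0}$. It is another supercurrent for the same stress tensor. The part of $\{G_r,G'_s\}$ antisymmetric in $r,s$ comes from the double poles in $G^+G^-$ and $E^+E^-$, whose coefficients are $\frac b3J$ and $J$. Using (3.4),

$$\begin{aligned}\{G_r,G'_s\}-\{G_s,G'_r\}&=-2i(r-s)\Big(\frac b3\sin\alpha+a^2\sin3\alpha\Big)J_{r+s}\\&=-2i(r-s)\sin\alpha\,\Big(1-\frac{\sin^2\alpha}{k}\Big)J_{r+s}.\end{aligned} \tag{3.7}$$

In the string phase we can choose a real angle with

$$\sin^2\alpha=k . \tag{3.8}$$

Then (3.7) vanishes, so the Hermitian fields $G_{1,2}=\frac12(G\pm G')$ anticommute with each other. The simple poles of $G_1G_1$ and $G_2G_2$ define fields $T_1,T_2$ with $T_1+T_2=T$. Since $T_2$ commutes with $G_1$, the field $T_1$ acts on $G_1$ as $T$ does, and likewise with $1\leftrightarrow2$. We obtain two unitary $N=1$ algebras.

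With $t=\cos\alpha=\sqrt{1-k}$, their central charges are

$$c_{1,2}=\frac{c_{\mathcal N}}2\pm\frac32\big(b\cos\alpha+a^2\cos3\alpha\big)=\frac32-\frac{3t^2}{1\mp t}. \tag{3.9}$$

Both are less than $\frac32$, so they belong to the series (2.6). Writing $t=2/n$ gives $c_1=\frac32-\frac{12}{n(n-2)}$. Thus $n-2$ is an integer not less than $2$, and

$$k=1-\frac4{n^2},\qquad n=4,5,6,\dots \tag{3.10}$$

All these levels occur. The case $n=4$ is the model (3.2). For $n\ge5$ they are the levels of the $G_2$ vacua of [7,8], built from the minimal models $m=n-2$ and $m=n$.

## 4. Discussion

The transition at $k=1$ follows from the $SL(2,\mathbb R)$ structure and is the same for every internal CFT. We have seen that stability restricts what lies beyond it. A type II throat with four or more Poincaré invariant dimensions can reach the transition but cannot cross it. In two and three dimensions the string phase ends at $k=\frac{30}{49}$ and $k=\frac34$. The entropy there is still more than $77\%$ and $94\%$, respectively, of the black hole formula.

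Although supersymmetry was not assumed, both endpoints are attained by supersymmetric vacua. We imposed only the absence of bulk tachyons at tree level. Stronger stability requirements can only remove vacua, so the lower bounds continue to hold under them.

In supersymmetric three dimensional throats, the transition also has an algebraic meaning. The angle (3.8) that splits the supercurrent is real exactly when $k\le1$. This is why the levels in the string phase are quantized, and why they accumulate only at the transition point.

Our results apply to perturbative backgrounds of the product form considered here, without RR flux. We have not classified the levels between $\frac23$ and $1$ in $AdS_3$, or the non-supersymmetric levels between $\frac34$ and $1$ for $d=3$. We do not claim that $4/(8-d)$ is attained for $d=5,7$. It also remains open whether the heterotic string has a four dimensional string phase, since its right-movers are not constrained by (2.7).

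## Appendix A. Existence of a small prime

We show that for odd $K\ne1,3,15$ there is a prime $\ell\equiv\pm3\pmod8$ with $\ell\nmid K$ and $\ell^2<3K$.

Let $\ell_1,\ell_2,\ldots=3,5,11,13,19,29,37,\dots$ be the primes in these two classes, and let $\Pi_n=\ell_1\cdots\ell_n$. Let $\ell_{n+1}$ be the first one that does not divide $K$. Then $K$ is an odd multiple of $\Pi_n$.

For $n=0,1,2$, the inequality $\ell_{n+1}^2<3K$ fails only for $K=1,3,15$, respectively. For $n\ge3$ it suffices to show that $\ell_{n+1}^2<3\Pi_n$. For $n=3$ this reads $169<495$. For $n=4,5,6$ it follows from $37^2<3\Pi_4=6435$.

For $n\ge7$, consider the numbers $8t+3$ with $0\le t<t_0$. By inclusion–exclusion and $\ell_i\ge i+2$, the number of them prime to $\Pi_n$ is strictly greater than

$$t_0\prod_{i=1}^n\Big(1-\frac1{\ell_i}\Big)-2^n\ \ge\ \frac{2t_0}{n+2}-2^n .$$

Thus one exists for $t_0=(n+2)2^{n-1}$. It has a prime factor congruent to $\pm3$ modulo $8$, so $\ell_{n+1}^2<16(n+2)^24^n$.

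At $n=7$ the right-hand side is $21233664$, which is less than $\Pi_7=43730115$. Each further step multiplies it by less than $5$, and multiplies $\Pi_n$ by more than $5$. This proves the claim.

## Appendix B. The case $m=10$

Here $L=120$, and $O(x,y)$ has period $120$ in both arguments. The functions $\Theta_x$ transform in the Weil representation associated with $\mathbb Z_{120}$. It is the tensor product of the representations associated with $\mathbb Z_{24}$ and $\mathbb Z_5$.

Consider modular transformations congruent to the identity modulo $384$. They fix $\rho$, act trivially on the $\mathbb Z_{24}$ labels of $\Theta_x\bar\Theta_y$, and are arbitrary modulo $5$. They also commute with $x\to-x$ and $y\to-y$. The even coefficient functions in (2.8) are unique, so (2.3) implies that $P$, $P_\Omega$ and $O$ are invariant.

Fix $x\equiv y\equiv5\pmod{24}$, and regard $O$ as a function $f$ of $(x,y)$ modulo $5$. It has three properties:

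1. Invariance under $T$ modulo $5$ restricts its support to the lines $x\equiv\pm y$.
2. Eq. (2.13), with $\ell\equiv1\pmod{24}$, makes it constant on each line away from the origin.
3. Invariance under $S$ modulo $5$ makes it equal to its finite Fourier transform.

Evaluating the third property at the origin gives

$$f(0,0)=\tfrac15\big[f(0,0)+4f(1,1)+4f(1,-1)\big],$$

or $f(0,0)=f(1,1)+f(1,-1)$. The residues $0,1,-1$ correspond to $x=5,-19,29$ modulo $120$. Therefore

$$O(5,5)=O(19,19)+O(19,29).$$

The first term equals $1$ by (3.1). The second counts odd primaries, because $19$ and $29$ are the values of $|x_-|$ for $(r,s)=(1,5)$ and $(1,7)$. It is therefore non-negative, and $O(5,5)\ge1$.

## Appendix C. The bound $h\ge w\Delta$

Consider a stable type II vacuum with $k<1$, and note that $\Delta=\frac k4-h_*$. In the NS sector, define $\varepsilon=N-h_*$. In the Ramond sector, define $\varepsilon$ as the oscillator level plus $h_{\mathcal N}-c_{\mathcal N}/24$, where $h_{\mathcal N}$ is the internal weight. In both sectors $\varepsilon\ge-h_*$.

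Long strings obey (2.17) with $N-h_*$ replaced by $\varepsilon$. Hence $h\ge\frac{kw}4-\frac{h_*}w\ge w\Delta$.

Bound states belong to lowest weight discrete representations with $0<\sigma\equiv j+\frac12<\frac k2$, flowed by $w-1\ge0$ units [17]. These are equivalent to highest weight representations flowed by $w$ units. We assign them the larger winding, $w$, which gives the stronger inequality and agrees with the treatment of short strings in [2].

Write the $J^3$ eigenvalue before spectral flow as $\sigma+\nu$. Here $\nu\in\mathbb Z+\frac12$ in the NS sector and $\nu\in\mathbb Z$ in the Ramond sector. With $u=\sigma+\frac k2(w-1)$, the spacetime weight and the mass-shell condition are

$$h=u+\nu,\qquad \varepsilon=\frac{u^2}k+(w-1)\nu . \tag{C.1}$$

Reaching a negative $\nu$ requires oscillator level at least $|\nu|$. Thus $\varepsilon\ge|\nu|-h_*$, and

$$w|\nu|\le\frac{u^2}k+h_*\qquad(\nu<0). \tag{C.2}$$

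*Winding $w\ge2$.* If $\nu\ge0$, then $h>\frac k2(w-1)\ge\frac{kw}4>w\Delta$. If $\nu<0$, then (C.2) gives

$$h\ \ge\ \frac{kw}4-\frac{(kw/2-u)^2}{kw}-\frac{h_*}w\ >\ \frac{kw}4-\frac1w\Big(\frac k4+h_*\Big).$$

This is at least $w\Delta$ provided $\frac k4\le3h_*$, or $k^2-6k+3\le0$. The latter holds for $\frac{30}{49}\le k<1$, and therefore in every stable vacuum by (2.16).

*Winding $w=1$.* The right-hand side of (C.2) is less than $\frac k4+h_*<\frac12$, so $\nu<0$ is impossible. States with $\nu\ge\frac12$ have $h>\frac12>\Delta$. This leaves the Ramond states with $\nu=0$. They have $\varepsilon<\frac14$, hence no oscillators, and

$$h=\sqrt{k\Big(h_{\mathcal N}-\frac{c_{\mathcal N}}{24}\Big)} . \tag{C.3}$$

These are the only possible exceptions. In the tricritical vacuum, the only normalizable value is $h=\frac1{14}$, which exceeds $\Delta=\frac{361}{5880}$. There the bound holds for all single-string states.

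Exceptions do occur in other vacua. Compactify the $k=\frac34$ throat on a circle $Y$ of radius $R$, and add strings to obtain $AdS_3\times S^1$ times the model (3.2). This background is stable for all $R$, since odd operators still have $h\ge\frac16$. A Ramond ground state with momentum $1/R$ has, by (C.3),

$$h=\sigma=\frac{\sqrt{3/8}}R .$$

It remains to check that such a state is physical. At $\nu=0$, the supercharge $G_0$ is proportional to $Q\sigma\gamma^3+\gamma^Y/R$, where $\gamma^3$ is timelike and $\gamma^3,\gamma^Y$ represent the two remaining fermion zero modes. On shell this is a null combination, which annihilates one chirality.

The two (R,R) ground states of (3.2) have opposite $\Omega$, so the left-moving GSO projection pairs one of them with that chirality. The right-movers then survive for one of the two choices, IIA or IIB, of their Ramond projection. For large $R$ this gives a normalizable state with $h<\Delta=\frac1{48}$.

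We do not know whether these states lower the ground state energy of the full theory of $Q_1$ strings. If they do, $c_{\rm eff}$ increases, and (2.18) remains valid.

## References

[1] G. Horowitz and J. Polchinski, hep-th/9612146.

[2] A. Giveon, D. Kutasov, E. Rabinovici and A. Sever, "Phases of quantum gravity in $AdS_3$ and linear dilaton backgrounds," hep-th/0503121.

[3] B. Balthazar, A. Giveon, D. Kutasov and E. Martinec, "Asymptotically free $AdS_3/CFT_2$," arXiv:2109.00065.

[4] S. Chakraborty, A. Giveon and D. Kutasov, "Effective $AdS_3/CFT_2$," arXiv:2501.09119.

[5] D. Kutasov and N. Seiberg, Phys. Lett. B 251 (1990) 67.

[6] A. Giveon, D. Kutasov and O. Pelc, hep-th/9907178.

[7] T. Eguchi and Y. Sugawara, hep-th/0108091.

[8] K. Sugiyama and S. Yamaguchi, hep-th/0204213.

[9] T. Eguchi, Y. Sugawara and S. Yamaguchi, hep-th/0301164.

[10] R. Sriharsha, hep-th/0611168.

[11] N. Itzhaki, D. Kutasov and N. Seiberg, hep-th/0510087.

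[12] A. Coste and T. Gannon, Phys. Lett. B 323 (1994) 316.

[13] A. Cappelli, Phys. Lett. B 185 (1987) 82.

[14] M. Gaberdiel and L. Merkens, arXiv:2601.03879; Y. Nakayama, A. Katsevich, I. Klebanov and Z. Sun, arXiv:2609.10972.

[15] D. Friedan, Z. Qiu and S. Shenker, Phys. Lett. B 151 (1985) 37; P. Goddard, A. Kent and D. Olive, Commun. Math. Phys. 103 (1986) 105.

[16] G. Shimura, Ann. Math. 97 (1973) 440, section 2.

[17] J. Maldacena and H. Ooguri, hep-th/0001053. For the superstring, see also [2,3].

[18] P. Boyle Smith, Y.-H. Lin, Y. Tachikawa and Y. Zheng, arXiv:2303.16917.

[19] V. Fateev and A. Zamolodchikov, Theor. Math. Phys. 71 (1987) 451.

[20] P. Goddard and A. Schwimmer, Phys. Lett. B 206 (1988) 62.

[21] B. Noyvert, hep-th/0201198.

[22] V. Kac and I. Todorov, Commun. Math. Phys. 102 (1985) 337; P. Goddard and A. Schwimmer, Phys. Lett. B 214 (1988) 209.
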